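\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{A short proof of the central limit theorem\\ for eigenvalues of random band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of M.~Shcherbina's central limit theorem for linear eigenvalue statistics of $n\times n$ random band matrices whose bandwidth satisfies only $b\to\infty$ and $b/n\to0$. The logarithm of the characteristic polynomial is compared with an explicit sum over cycles. When one row is removed, the two change by almost the same amount, so by the Efron--Stein inequality they have the same fluctuations. The sum over cycles has orthogonal terms, which gives both the variance and the Gaussian limit. The proof needs four moments of the entries instead of $4+\varepsilon$, and test functions of Sobolev order $s>3/2$ instead of $s>2$.
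\end{abstract}

\section{Introduction and main results}\label{s:1}

Let $M$ be the real symmetric $n\times n$ matrix
\begin{equation}\label{band}
M_{ij}=U_{ij}^{1/2}w_{ij},\qquad U_{ij}=b^{-1}u\big((i-j)/b\big),
\end{equation}
where $w_{ij}=w_{ji}$, $i\le j$, are independent copies of a real random variable $w$ with
\begin{equation}\label{mom}
E\{w\}=0,\qquad E\{w^2\}=1,\qquad E\{w^4\}=3+\kappa_4<\infty.
\end{equation}
The law of $w$ may depend on $n$, with $\kappa_4$ fixed, provided that $w^4$ is uniformly integrable. A bound $E\{|w|^{4+\varepsilon}\}\le C$ is enough for this. The profile $u$ is even, piecewise continuous with finitely many jumps, continuous at $0$, and
\begin{equation}\label{cond_u}
0\le u\le C,\qquad \int u(x)dx=1,\qquad \mathrm{supp}\,u\subset[-C^*,C^*].
\end{equation}
The bandwidth $b=b_n$ satisfies
\begin{equation}\label{lim}
b\to\infty,\qquad b/n\to0\qquad(n\to\infty).
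\end{equation}
If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $M$ and $\varphi$ is a real test function, we put
\[
\cN_n[\varphi]=\sum_{j=1}^n\varphi(\lambda_j),
\]
and we write $\xi^\circ=\xi-E\{\xi\}$ for any random variable $\xi$.

To leading order $\cN_n[\varphi]$ is described by the semicircle law \cite{MKP}. Its fluctuations are of order $\sqrt{n/b}$. Khorunzhy and Kirsch \cite{KK} computed the covariance of resolvent traces for Gaussian entries and $b=n^\theta$, $1/3<\theta<1$. Anderson and Zeitouni \cite{AZ} proved a central limit theorem (CLT) for bandwidths comparable to $n$. Li and Soshnikov \cite{LS} and Jana, Saha and Soshnikov \cite{JSS} treated $\sqrt n\ll b\ll n$. The whole range (\ref{lim}) was settled by Shcherbina \cite{S15}, for entries with $4+\varepsilon$ moments and test functions in the space $\mathcal H_s$, $s>2$, with the norm
\[
\|\varphi\|_s^2=\int(1+2|t|)^{2s}|\widehat\varphi(t)|^2dt,\qquad
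\widehat\varphi(t)=\int e^{itx}\varphi(x)dx.
\]
Adhikari, Jana and Saha \cite{AJS} later derived a CLT from a second order Poincar\'e inequality, but only for polynomial $\varphi$, $b\ge\log n$, and symmetrically distributed entries which are smooth functions of Gaussian variables.

Our aim is a simple proof of the theorem of \cite{S15} in full. The argument gives a little more. Denote by $u^{*k}$ the $k$-fold convolution of $u$, let $(u,u)=\int u^2(x)dx=u^{*2}(0)$, and set
\begin{gather}
a_k=a_k[\varphi]=\frac1\pi\int_0^\pi\varphi(2\cos x)\cos kx\,dx,\notag\\
\sigma_1^2=u(0),\qquad \sigma_2^2=(4+2\kappa_4)(u,u),\qquad \sigma_k^2=2k\,u^{*k}(0)\quad(k\ge3).\label{sigma}
\end{gather}

\begin{theorem}\label{t:1}
Assume (\ref{band})--(\ref{lim}), and let $\varphi\in\mathcal H_s$ be real, with $s>3/2$. Then $\sqrt{b/n}\,\cN_n^\circ[\varphi]$ converges in distribution to a centered Gaussian variable with variance
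\begin{equation}\label{var}
V[\varphi]=\sum_{k\ge1}\sigma_k^2a_k^2.
\end{equation}
Equivalently,
\begin{align}\label{var2}
V[\varphi]={}&\frac1{2\pi^3}\int dt\int_0^\pi\!\!\int_0^\pi\varphi(2\cos x)\varphi(2\cos y)
\frac{\partial^2}{\partial x\partial y}
\log\bigg|\frac{1-\widehat u(t)e^{i(x+y)}}{1-\widehat u(t)e^{i(x-y)}}\bigg|\,dx\,dy\\
&+2\kappa_4(u,u)a_2^2-u(0)a_1^2,\notag
\end{align}
where $\int dt$ is understood as $\lim_{\eta\downarrow0}\int e^{-\eta|t|}dt$.
\end{theorem}

\begin{remark}\rm
The three terms of (\ref{var2}) have the numerical factors $1/(2\pi^3)$, $2$ and $-1$. The arXiv text of \cite{S15} prints $1/\pi^2$, $1$ and $1/2$, and these have to be corrected. As a check, $(b/n)\Var\{\Tr M\}=u(0)$, and $\Tr M^2$ is not random if $w=\pm1$. Formula (\ref{var2}) agrees with both facts, and the printed factors with neither. The factors $2$ and $-1$ also match the formula for Wigner matrices in \cite{S11}.
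\end{remark}

We show that $\cN_n^\circ[\varphi]$ is close in mean square to $\sum_ka_kY_k^\circ$, where $Y_k$ is the sum of the products of the entries of $M$ along the cycles of length $k$. The main tool is the Efron--Stein inequality in the following form. If $F,F_1,\dots,F_n$ are square integrable functions of $M$, and $F_p$ does not depend on the $p$th row and column, then
\begin{equation}\label{ES}
\Var\{F\}\le\sum_{p=1}^nE\{|F-F_p|^2\}.
\end{equation}
This is \cite[Theorem 3.1]{BLM} for the independent vectors $(w_{pj})_{j\ge p}$. The only other probabilistic theorems we quote are Lindeberg's CLT and Burkholder's inequality.

The proof in \cite{S15} rests on the martingale CLT. It therefore has to show that a conditional variance containing two resolvents concentrates, and then to find its limit by a cumulant expansion. It also truncates the matrix, makes it periodic, and uses the two constants theorem to control the resolvent near the real axis. None of these steps is needed here. Since the approximating variable is explicit, upper bounds from (\ref{ES}) suffice, and the asymptotics of the resolvent are needed only on the line $\Im z=2$.

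Several ingredients are known. The link between Chebyshev polynomials and cycles or non-backtracking paths comes from the moment method, see \cite{AZ,SSB,FS}. The closest statement is that of Banerjee and Ma \cite{BM}, who approximate traces of Chebyshev polynomials of random graphs by signed cycles, by enumerating closed walks. Expansions of a resolvent over self-avoiding paths go back to Feenberg \cite{F}. Removing a row and linearizing the logarithm of the Schur complement is a step of \cite{S15}. The passage from Poisson kernels to Sobolev norms is due to Shcherbina \cite{S11}, after Johansson \cite{J}. What we add is the comparison of the determinant with cycles through (\ref{ES}), which replaces the enumeration of walks, and a variance bound based on the argument of the determinant.

Section 2.1 reduces the CLT to three lemmas. The two which concern eigenvalues are proved in Sections 2.3 and 2.4, from the identities of Section 2.2. The third concerns only the cycle sums. Their variance is computed in Section 3, together with (\ref{var2}), and their asymptotic normality is proved in Section 4.

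\section{Proof of CLT}

\subsection{Strategy of the proof}

Constants $C$ depend only on $u$, $\kappa_4$ and $s$. By (\ref{cond_u}), $U_{ij}\le C/b$ and $\sum_{j\in\mathbb Z}U_{ij}\to1$. We take $n$ so large that this sum is at most $2$.

Put $r=s-1>1/2$, and let $\mathcal L$ be the space of real functions $\varphi$ with $\varphi'\in\mathcal H_r$. On this space $\sup|\varphi'|\le C\|\varphi'\|_r$. It contains the test functions of Theorem \ref{t:1} and, for $z=x+iy$ with $y>0$, the functions
\begin{equation}\label{phi_z}
\varphi_z(\lambda)=\arg(z-\lambda)\in(0,\pi),\qquad
\varphi_z'(\lambda)=\frac{y}{(x-\lambda)^2+y^2},\qquad
\widehat{\varphi_z'}(t)=\pi e^{itx-y|t|}.
\end{equation}
For $\Lambda\subset[n]:=\{1,\dots,n\}$ define the cycle sums
\[
Y_k(\Lambda)=\sum_{\substack{i_1,\dots,i_k\in\Lambda\\ \text{distinct}}}M_{i_1i_2}M_{i_2i_3}\cdots M_{i_ki_1},
\qquad Y_k=Y_k([n]).
\]
In particular $Y_1=\sum_iM_{ii}$, $Y_2=\sum_{i\ne j}M_{ij}^2$, and $Y_k=0$ for $k>n$.

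\begin{lemma}\label{l:bound}
For every $\varphi\in\mathcal L$ we have $(b/n)\Var\{\cN_n[\varphi]\}\le C\|\varphi'\|_r^2$.
\end{lemma}

\begin{lemma}\label{l:comp}
For every fixed $z$ with $\Im z=2$,
\[
\frac bn\Var\Big\{\cN_n[\varphi_z]-\sum_{k\ge1}a_k[\varphi_z]Y_k\Big\}\to0.
\]
\end{lemma}

\begin{lemma}\label{l:cyc}
(a) The $Y_k$ are uncorrelated, $(b/n)\Var\{Y_k\}\le Ck2^k$, and $(b/n)\Var\{Y_k\}\to\sigma_k^2$ for each $k$.

(b) For fixed real $c_1,\dots,c_K$, the variable $\sqrt{b/n}\sum_{k\le K}c_kY_k^\circ$ converges in distribution to a centered Gaussian variable with variance $\sum_{k\le K}\sigma_k^2c_k^2$.
\end{lemma}

Let us deduce the CLT from these lemmas. Consider the seminorm on $\mathcal L$
\[
\Delta[\varphi]=\limsup_{K\to\infty}\limsup_{n\to\infty}
\Big(\frac bn\Var\Big\{\cN_n[\varphi]-\sum_{k\le K}a_k[\varphi]Y_k\Big\}\Big)^{1/2}.
\]
We claim that it vanishes. Since $u^{*k}(0)\le\sup u$, we have $\sigma_k^2\le Ck$. Bessel's inequality for the derivative of $\varphi(2\cos x)$ then gives
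\begin{equation}\label{bessel}
\sum_k\sigma_k^2a_k^2\le C\sum_kk^2a_k^2\le C\sup|\varphi'|^2\le C\|\varphi'\|_r^2.
\end{equation}
So Lemmas \ref{l:bound} and \ref{l:cyc}(a) imply
\begin{equation}\label{cont}
\Delta[\varphi]\le C\|\varphi'\|_r.
\end{equation}

Now let $\Im z=2$, and write $z=m+m^{-1}$ with $|m|<1$. From $2=(1-|m|^2)\Im(m^{-1})$ we get
\begin{equation}\label{m}
\Im(m^{-1})\ge2,\qquad |m|\le1/2.
\end{equation}
Taking logarithms in $z-2\cos\theta=m^{-1}(1-me^{i\theta})(1-me^{-i\theta})$, we find
\begin{equation}\label{a_z}
a_k[\varphi_z]=-\Im(m^k)/k,\qquad k\ge1.
\end{equation}
By Lemma \ref{l:cyc}(a), $(b/n)\Var\{\sum_{k>K}a_k[\varphi_z]Y_k\}\le C2^{-K}$. Hence Lemma \ref{l:comp} gives $\Delta[\varphi_z]=0$.

The real span of the functions $\varphi_z'$, $\Im z=2$, is dense among the real functions of $\mathcal H_r$. Indeed, if $f$ is orthogonal to all of them, then by (\ref{phi_z}) the integrable function $(1+2|t|)^{2r}e^{-2|t|}\widehat f(t)$ has zero Fourier transform, so $f=0$. Together with (\ref{cont}), this proves that $\Delta=0$ on $\mathcal L$.

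Finally, apply Lemma \ref{l:cyc}(b) with $c_k=a_k[\varphi]$, and use $|E\{e^{i\tau\xi}\}-E\{e^{i\tau\xi'}\}|\le|\tau|E^{1/2}\{|\xi-\xi'|^2\}$. Letting $n\to\infty$ and then $K\to\infty$, we obtain
\[
E\big\{\exp\big(i\tau\sqrt{b/n}\,\cN_n^\circ[\varphi]\big)\big\}\to e^{-\tau^2V[\varphi]/2},\qquad \tau\in\mathbb R,
\]
with $V[\varphi]$ given by (\ref{var}). \hfill$\square$

\subsection{Removing one row}

Let $z=x+iy$, $y>0$, and $p\in\Lambda\subset[n]$. Write $M_\Lambda=(M_{ij})_{i,j\in\Lambda}$ and $R=R_\Lambda=(z-M_\Lambda)^{-1}$. A superscript $(p)$ means that $\Lambda$ is replaced by $\Lambda\setminus\{p\}$, and sums over $i,j$ below run over $\Lambda\setminus\{p\}$. Let $v=(M_{pj})_{j\in\Lambda\setminus\{p\}}$, and let $E_p$ be the average over the whole $p$th row. We denote the coordinate vectors by $e_j$, extend vectors by zero when necessary, and write $(f,g)=\sum f_jg_j$, without conjugation. Put
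\[
A=z-M_{pp}-(R^{(p)}v,v),\qquad A_0=E_p\{A\}=z-\sum_jU_{pj}R^{(p)}_{jj}.
\]
Since $\Im(R^{(p)}f,f)=-y\|R^{(p)}f\|^2$ for real $f$,
\begin{equation}\label{ImA}
\Im A\ge y,\qquad \Im A_0=y\Big(1+\sum_jU_{pj}\|R^{(p)}e_j\|^2\Big).
\end{equation}
The Schur complement formulas give
\begin{equation}\label{schur}
Re_p=A^{-1}(e_p+R^{(p)}v),\qquad
\Tr\varphi_z(M_\Lambda)=\Tr\varphi_z(M_{\Lambda\setminus\{p\}})+\arg A.
\end{equation}
The second identity holds modulo $2\pi$ because $\det(z-M_\Lambda)=A\det(z-M_{\Lambda\setminus\{p\}})$. It holds exactly because both sides are continuous in $z$ and have the same limit as $z\to i\infty$.

If $B$ is a complex symmetric matrix which does not depend on the $p$th row, then $E_p\{\|Bv\|^2\}=\sum_jU_{pj}\|Be_j\|^2$ and
\begin{equation}\label{quad}
(Bv,v)-E_p\{(Bv,v)\}=2\sum_{i<j}B_{ij}M_{pi}M_{pj}+\sum_jB_{jj}U_{pj}(w_{pj}^2-1).
\end{equation}
The terms on the right are orthogonal, so
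\begin{equation}\label{quad2}
E_p\big\{|(Bv,v)-E_p\{(Bv,v)\}|^2\big\}\le C\sum_{i,j}U_{pi}U_{pj}|B_{ij}|^2\le\frac Cb\sum_jU_{pj}\|Be_j\|^2.
\end{equation}
Taking $B=R^{(p)}$ and using $E\{M_{pp}^2\}\le C/b$ and (\ref{ImA}), we get
\begin{equation}\label{A-A}
E_p\{|A-A_0|^2\}\le\frac{C\,\Im A_0}{by}.
\end{equation}

\subsection{Proof of Lemma \ref{l:bound}}

Take $\Lambda=[n]$. Any two points $A,A_0$ of the upper half-plane satisfy $|\arg A-\arg A_0|\le\pi|A-A_0|/|A_0|$, as one sees by computing the distance from $A_0$ to the ray through $A$. Thus (\ref{A-A}) gives
\[
E_p\{|\arg A-\arg A_0|^2\}\le\frac C{by}\,\frac{\Im A_0}{|A_0|^2}=-\frac C{by}\,\Im\frac1{A_0}.
\]
For a fixed matrix, the function $1/A_0-1/z$ is analytic in $\Im z>0$ and is $O(|z|^{-3})$ at infinity. Its integral over the line $\Im z=y$ is therefore zero, so that $-\int\Im(1/A_0)dx=\pi$. Now use (\ref{schur}), and apply (\ref{ES}) with $F_p=\Tr\varphi_z(M_{[n]\setminus\{p\}})+\arg A_0$. This yields
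\begin{equation}\label{int_var}
\int\Var\{\cN_n[\varphi_{x+iy}]\}dx\le\frac{Cn}{by},\qquad y>0.
\end{equation}

Let $N(\lambda)=\#\{j:\lambda_j>\lambda\}$. The function $N^\circ$ is bounded and integrable, because $E\{\sum|\lambda_j|\}<\infty$, and
\begin{equation}\label{parts}
\cN_n^\circ[\varphi]=\int\varphi'(\lambda)N^\circ(\lambda)d\lambda,\qquad\varphi\in\mathcal L.
\end{equation}
By (\ref{phi_z}), (\ref{parts}) and Plancherel's theorem, (\ref{int_var}) says that
\[
\int e^{-2y|t|}E\{|\widehat{N^\circ}(t)|^2\}dt\le\frac{Cn}{by}.
\]
Multiply by $y^{2r-1}e^{-y}$ and integrate over $y>0$. Since $r>1/2$, we obtain
\[
\Gamma(2r)\int(1+2|t|)^{-2r}E\{|\widehat{N^\circ}(t)|^2\}dt\le C\,\Gamma(2r-1)\frac nb.
\]
The lemma follows from (\ref{parts}) by Plancherel's theorem and the Cauchy--Schwarz inequality. \hfill$\square$

\subsection{Proof of Lemma \ref{l:comp}}

Here $\Im z=2$. Hence $\|R\|\le1/2$, the bounds (\ref{m}) hold, and the right side of (\ref{A-A}) is at most $C/b$.

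\medskip\noindent\textit{Step 1. Paths and cycles.}
Define a matrix $Q=Q_\Lambda$ and a scalar $W=W_\Lambda$ by the finite sums
\[
Q_{ij}=\sum_{k\ge0}m^{k+1}\sum_{\substack{i_0,\dots,i_k\in\Lambda\ \text{distinct}\\ i_0=i,\ i_k=j}}
M_{i_0i_1}\cdots M_{i_{k-1}i_k},\qquad
W=\sum_{k\ge1}\frac{m^k}kY_k(\Lambda).
\]
The matrix $Q$ is symmetric and $Q_{jj}=m$. A path from $p$ is either trivial, or one step followed by a path which avoids $p$. A cycle of length $k\ge2$ through $p$ is a path which avoids $p$, with both ends joined to $p$, and in $Y_k$ the vertex $p$ can occupy any of $k$ positions. Therefore
\begin{equation}\label{rec}
Qe_p=m(e_p+Q^{(p)}v),\qquad W=W^{(p)}+m\big(M_{pp}+(Q^{(p)}v,v)\big).
\end{equation}
We now compare the two identities of (\ref{rec}) with the two identities of (\ref{schur}).

\medskip\noindent\textit{Step 2. The matrix $Q$ approximates $R$.}
Put
\[
D=R-Q,\qquad \delta(\Lambda,p)=E^{1/2}\{\|De_p\|^2\},\qquad \rho=\sum_{j\in\Lambda\setminus\{p\}}U_{pj}\le2.
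\]
By (\ref{rec}), $E\{\|Qe_p\|^2\}\le\frac14(1+\sum_jU_{pj}E\{\|Q^{(p)}e_j\|^2\})$, which is at most $1$ by induction on $|\Lambda|$. So $\delta(\Lambda,p)\le2$ for all $\Lambda$ and $p$. From (\ref{schur}), (\ref{rec}) and $m^{-1}=z-m$ we get
\begin{align}
De_p&=m(m^{-1}-A)Re_p+mD^{(p)}v,\label{D1}\\
m^{-1}-A_0&=\sum_jU_{pj}D^{(p)}_{jj}+m(\rho-1).\label{D2}
\end{align}

Call a sequence $(\Lambda,p)=(\Lambda_n,p_n)$ \emph{interior} if, for each fixed $L$,
\[
\#\{j\in\mathbb Z\setminus\Lambda:\ |j-p|\le Lb\}=o(b).
\]
Let $\delta^*\le2$ be the supremum of $\limsup_n\delta(\Lambda,p)$ over all interior sequences. Along an interior sequence $\rho\to1$. Moreover, $(\Lambda\setminus\{p\},j)$ is again interior for any choice of $j=j_n\in\Lambda\setminus\{p\}$ with $U_{pj}\ne0$. Choosing the worst $j$ for each $n$, we see that $\delta(\Lambda\setminus\{p\},j)\le\delta^*+o(1)$ uniformly in such $j$. Hence (\ref{D2}) and (\ref{A-A}) give
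\[
E^{1/2}\{|A-m^{-1}|^2\}\le\delta^*+o(1),
\]
and then (\ref{D1}) gives
\[
\delta(\Lambda,p)\le\tfrac14E^{1/2}\{|A-m^{-1}|^2\}
+\tfrac12\Big(\sum_jU_{pj}\,\delta^2(\Lambda\setminus\{p\},j)\Big)^{1/2}\le\tfrac34\delta^*+o(1).
\]
Thus $\delta^*\le\frac34\delta^*$, that is, $\delta^*=0$. We conclude that along every interior sequence
\begin{equation}\label{LLN}
E\{|A_0-m^{-1}|^2\}\le E\{|A-m^{-1}|^2\}\to0,\qquad \sum_jU_{pj}\,\delta^2(\Lambda\setminus\{p\},j)\to0.
\end{equation}

\medskip\noindent\textit{Step 3. The increments cancel.}
Take $\Lambda=[n]$. By (\ref{a_z}), the variable in Lemma \ref{l:comp} is $F=\Tr\varphi_z(M)+\Im W$. Since $M_{pp}+(Q^{(p)}v,v)=z-A-(D^{(p)}v,v)$, the second identities of (\ref{schur}) and (\ref{rec}) give
\[
F=F^{(p)}+\Im\big(mz+h(A)-m(D^{(p)}v,v)\big),\qquad h(\zeta)=\log\zeta-m\zeta.
\]
The point is that $h'(\zeta)=\zeta^{-1}-m$ vanishes at $\zeta=m^{-1}$. More precisely, $|h'(\zeta)|\le\min\{1,|\zeta-m^{-1}|\}$ in the half-plane $\Im\zeta\ge2$, which contains $A$ and $A_0$. Therefore
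\[
|h(A)-h(A_0)|\le\omega|A-A_0|,\qquad \omega=\min\{1,|A-m^{-1}|+|A_0-m^{-1}|\}.
\]
Choose $F_p=F^{(p)}+\Im\big(mz+h(A_0)-mE_p\{(D^{(p)}v,v)\}\big)$. By (\ref{quad2}),
\begin{equation}\label{incr}
bE\{|F-F_p|^2\}\le2E\{\omega^2\,b|A-A_0|^2\}+C\sum_jU_{pj}\,\delta^2([n]\setminus\{p\},j).
\end{equation}
The right side is at most $C$ for all $p$.

Along an interior sequence the right side tends to zero. For the sum, this is (\ref{LLN}). For the first term, note that $\omega\le1$, and that $\omega\to0$ in probability by (\ref{LLN}). So it suffices that $b|A-A_0|^2$ be uniformly integrable. By (\ref{quad}) and (\ref{quad2}), given $R^{(p)}$, the variable $\sqrt b(A-A_0)$ is a sum of three multilinear forms: in $w_{pp}$, in the $w_{pj}$, and in the $w_{pj}^2-1$. The squared moduli of their coefficients sum to at most $C$. The squares of such forms are uniformly integrable by the elementary Lemma \ref{l:ui} of Section 4.

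Every sequence $([n],p_n)$ with $\sqrt{nb}\le p_n\le n-\sqrt{nb}$ is interior. Hence (\ref{incr}) tends to zero uniformly in this range of $p$, which omits only $o(n)$ indices. By (\ref{ES}),
\[
\frac bn\Var\{F\}\le\frac1n\sum_{p=1}^nbE\{|F-F_p|^2\}\to0.
\]
\hfill$\square$

\section{Variance}

\textit{Proof of Lemma \ref{l:cyc}(a).}
We have
\begin{equation}\label{orth}
Y_1=\sum_iM_{ii},\qquad Y_2^\circ=2\sum_{i<j}U_{ij}(w_{ij}^2-1),\qquad
Y_k=2k\sum_\gamma\prod_{\{i,j\}\in\gamma}M_{ij}\quad(k\ge3),
\end{equation}
where $\gamma$ runs over the edge sets of the cycles of length $k$ on $[n]$. Each term in (\ref{orth}) is a product of independent centered factors, one for each edge or loop, and different terms have different edge sets. Hence all the terms are mutually orthogonal. So the $Y_k$ are uncorrelated, and
\[
\Var\{Y_1\}=\frac nb\,u(0),\qquad \Var\{Y_2\}=(4+2\kappa_4)S_2,\qquad \Var\{Y_k\}=2kS_k\quad(k\ge3),
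\]
where
\[
S_k=\sum_{i_1,\dots,i_k\ \text{distinct}}U_{i_1i_2}\cdots U_{i_ki_1}.
\]
Fix $i_1$, and consider $b$ times the sum over the other indices. It is at most $C2^k$, because $bU_{i_ki_1}\le C$ and the row sums of $U$ are at most $2$. This gives the required bound. If $i_1$ is farther than $kC^*b$ from $1$ and $n$, the same quantity does not depend on $i_1$. It is then a Riemann sum of mesh $1/b$ for
\[
\int u(x_1)u(x_2-x_1)\cdots u(x_{k-1}-x_{k-2})u(x_{k-1})\,dx_1\cdots dx_{k-1}=u^{*k}(0),
\]
with $O(b^{k-2})$ terms of size $O(b^{1-k})$ left out. Since $b/n\to0$, we get $(b/n)S_k\to u^{*k}(0)$ for each $k\ge2$, in agreement with (\ref{sigma}). \hfill$\square$

\medskip\noindent\textit{Proof of (\ref{var2}).}
For $t\ne0$ the number $\alpha=\widehat u(t)$ is real and $|\alpha|<1$. Hence
\[
\log\bigg|\frac{1-\alpha e^{i(x+y)}}{1-\alpha e^{i(x-y)}}\bigg|=2\sum_{k\ge1}\frac{\alpha^k}k\sin kx\sin ky,
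\]
and the integral over $x,y$ in (\ref{var2}) equals $2\pi^2\sum_kk\,\widehat u(t)^ka_k^2$. The part with $k\ge2$ is dominated by $C\widehat u(t)^2\sum_kka_k^2$, which is integrable by (\ref{bessel}) and Plancherel's theorem. For these terms $\int\widehat u(t)^kdt=2\pi u^{*k}(0)$. For $k=1$, the continuity of $u$ at $0$ gives $\int e^{-\eta|t|}\widehat u(t)dt\to2\pi u(0)$. So the first term of (\ref{var2}) is $\sum_{k\ge1}2k\,u^{*k}(0)a_k^2$. The other two terms turn the coefficients of $a_1^2$ and $a_2^2$ into $\sigma_1^2$ and $\sigma_2^2$. \hfill$\square$

\section{Auxiliary results}

The next lemma is a standard consequence of hypercontractivity. We include its proof.

\begin{lemma}\label{l:ui}
Fix $k\ge1$. Let $\xi_1,\xi_2,\dots$ be independent copies of $w$, or independent copies of $w^2-1$. Consider the finite sums
\[
P=\sum_{|S|=k}c_S\prod_{j\in S}\xi_j,\qquad \sum_S|c_S|^2\le1.
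\]
The family of all such $|P|^2$, over all $n$ and all coefficients, is uniformly integrable.
\end{lemma}

\noindent\textit{Proof.}
We may assume that the $c_S$ are real. Let $P_T$ be the same form in the variables $\tilde\xi_j=(\xi_j\mathbf 1_{|\xi_j|\le T})^\circ$. The terms of $P-P_T$ with different $S$ are orthogonal. Replacing the factors one at a time, we get
\[
E\{|P-P_T|^2\}\le C_kE\{\xi_1^2\mathbf 1_{|\xi_1|>T}\},
\]
which tends to zero uniformly as $T\to\infty$.

Grouping the terms by their largest index, write $P_T=\sum_j\tilde\xi_jP_j$. This is a sum of martingale differences, and each $P_j$ is a form of degree $k-1$. Burkholder's inequality \cite[Theorem 3.2]{B} states that $\|\sum d_j\|_{L^4}^2\le C\|\sum d_j^2\|_{L^2}$ for martingale differences $d_j$. It gives $\|P_T\|_{L^4}^2\le CT^2\sum_j\|P_j\|_{L^4}^2$, and so $\|P_T\|_{L^4}^2\le(CT^2)^k\sum_Sc_S^2$ by induction on $k$. By the Cauchy--Schwarz and Chebyshev inequalities,
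\[
E\{P^2\mathbf 1_{|P|>L}\}\le2E\{|P-P_T|^2\}+C_kT^{2k}/L.
\]
Let $L\to\infty$ and then $T\to\infty$. \hfill$\square$

\medskip\noindent\textit{Proof of Lemma \ref{l:cyc}(b).}
We use the classical splitting into independent blocks. Put $Z(\Lambda)=\sum_{k\le K}c_kY_k^\circ(\Lambda)$ and $\sigma^2=\sum_{k\le K}\sigma_k^2c_k^2$. Let $\ell=\lfloor\sqrt{nb}\rfloor$ and $q=\lfloor n/\ell\rfloor$, so that $\ell/b\to\infty$, $q\to\infty$ and $q\ell/n\to1$. Choose disjoint intervals $I_1,\dots,I_q\subset[n]$ of $\ell$ points each.

The variables $X_j=\sqrt{b/\ell}\,Z(I_j)$ are centered, independent and identically distributed. By Lemma \ref{l:cyc}(a), with $\ell$ in place of $n$, their variance tends to $\sigma^2$. By (\ref{orth}) and Lemma \ref{l:ui}, their squares are uniformly integrable. Thus $E\{X_1^2\mathbf 1_{|X_1|>\epsilon\sqrt q}\}\to0$ for every $\epsilon>0$. By Lindeberg's theorem, $q^{-1/2}\sum_jX_j$ converges in distribution to a centered Gaussian variable with variance $\sigma^2$. The same is then true of $\sqrt{b/n}\sum_jZ(I_j)$.

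Finally, $\sum_jZ(I_j)$ consists of some of the terms of the orthogonal expansion of $Z([n])$ given by (\ref{orth}). Therefore
\[
\frac bnE\Big\{\Big|Z([n])-\sum_jZ(I_j)\Big|^2\Big\}
=\frac bn\Var\{Z([n])\}-\frac{q\ell}n\Var\{X_1\}\to\sigma^2-\sigma^2=0.
\]
This proves Lemma \ref{l:cyc}(b) and completes the proof of Theorem \ref{t:1}. \hfill$\square$

\begin{thebibliography}{99}
\small

\bibitem{AJS} K.~Adhikari, I.~Jana, K.~Saha. Linear eigenvalue statistics of random matrices with a variance profile. arXiv:1901.09404.

\bibitem{AZ} G.~W.~Anderson, O.~Zeitouni. A CLT for a band matrix model. Probab. Theory Related Fields \textbf{134}, 283--338 (2006).

\bibitem{BM} D.~Banerjee, Z.~Ma. Optimal hypothesis testing for stochastic block models with growing degrees. arXiv:1705.05305.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, P.~Massart. Concentration Inequalities. Oxford University Press (2013).

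\bibitem{B} D.~L.~Burkholder. Distribution function inequalities for martingales. Ann. Probab. \textbf{1}, 19--42 (1973).

\bibitem{F} E.~Feenberg. A note on perturbation theory. Phys. Rev. \textbf{74}, 206--208 (1948).

\bibitem{FS} O.~N.~Feldheim, S.~Sodin. A universality result for the smallest eigenvalues of certain sample covariance matrices. Geom. Funct. Anal. \textbf{20}, 88--123 (2010).

\bibitem{JSS} I.~Jana, K.~Saha, A.~Soshnikov. Fluctuations of linear eigenvalue statistics of random band matrices. Theory Probab. Appl. \textbf{60}, 407--443 (2016).

\bibitem{J} K.~Johansson. On fluctuations of eigenvalues of random Hermitian matrices. Duke Math. J. \textbf{91}, 151--204 (1998).

\bibitem{KK} A.~Khorunzhy, W.~Kirsch. On asymptotic expansions and scales of spectral universality in band random matrix ensembles. Comm. Math. Phys. \textbf{231}, 223--255 (2002).

\bibitem{LS} L.~Li, A.~Soshnikov. Central limit theorem for linear statistics of eigenvalues of band random matrices. Random Matrices Theory Appl. \textbf{2}, no.~4 (2013). arXiv:1304.6744.

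\bibitem{MKP} S.~A.~Molchanov, L.~A.~Pastur, A.~M.~Khorunzhy. Limiting eigenvalue distribution for band random matrices. Theoret. Math. Phys. \textbf{90}, 108--118 (1992).

\bibitem{SSB} J.~Schenker, H.~Schulz-Baldes. Gaussian fluctuations for random matrices with correlated entries. arXiv:math-ph/0607028.

\bibitem{S11} M.~Shcherbina. Central limit theorem for linear eigenvalue statistics of the Wigner and sample covariance random matrices. J. Math. Phys. Anal. Geom. \textbf{7}, 176--192 (2011). arXiv:1101.3249.

\bibitem{S15} M.~Shcherbina. On fluctuations of eigenvalues of random band matrices. arXiv:1504.05762 (2015).

\end{thebibliography}
\end{document}
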